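\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=0.9in]{geometry}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\OO}{\mathbb{O}}
\newcommand{\BB}{\mathbb{B}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{\bf Bootstrap Percolation on Odd Graphs\\ at Every Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In $r$-neighbor bootstrap percolation, a vertex of a graph $G$ becomes active as soon as $r$ of its neighbors are active, and $m(G,r)$ is the least size of an initial set that activates all of $G$. For the odd graph $\OO_k$ and the bipartite odd graph $\BB_k$, this number was recently found for $r=2$. We treat all thresholds $2\le r\le k+1$. With $\Lambda=\sum_{j<r}(r-j)\binom{k+1}{j}^2$, we prove that $m(\BB_k,r)\sim\Lambda/r$ as $k\to\infty$, uniformly in $r$. We also prove that $m(\OO_k,r)\sim\Lambda/(2r)$ whenever $r=o(k)$ or $r\ge(1/2-o(1))k$, and that this formula is correct to within a factor of $1.041$ at all remaining thresholds. In particular, at the majority threshold, the smallest percolating set of $\OO_k$ has $(1+o(1))4^k/(\pi k)$ vertices.
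\end{abstract}

\section{Introduction}

Bootstrap percolation is a monotone cellular automaton that Chalupa, Leath, and Reich \cite{cha} proposed as a model of diluted magnets. Its main extremal question asks how few active sites suffice to activate a whole graph. For threshold two, this is the $P_3$-hull number problem of graph convexity. For the majority threshold, it is the irreversible form of the dynamic monopoly problem \cite{peleg}.

All our graphs are finite and simple. In the $r$-\textsl{neighbor bootstrap percolation process} on a graph $G$, some vertices are active at the start, a vertex with at least $r$ active neighbors becomes active, and active vertices stay active. The initial set \textsl{percolates} if every vertex is active in the end. We write $m(G,r)$ for the least size of such a set.

The $r$-\textsl{edge bootstrap percolation process} activates edges instead: once $r$ edges at a vertex are active, so are all edges at that vertex. Let $m_e(G,r)$ be the least number of edges that activate all edges of $G$. Replacing each initially active vertex by at most $r$ of its edges gives the inequality
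\begin{equation}\label{m-me}
m(G,r)\ge \frac{m_e(G,r)}{r}
\end{equation}
of Morrison and Noel \cite{mn}. They used it to prove the conjecture of Balogh and Bollob\'as that the hypercube satisfies $m(Q_d,r)\sim d^{r-1}/r!$ for fixed $r$. They also found the exact value for $r=3$, and Noel \cite{noel} did so for $r=4$ and infinitely many $d$. The asymptotic upper bound rests on R\"odl's nearly perfect coverings \cite{rodl}; see \cite{linear}. That theorem keeps $r$ fixed, while the covering theorem of Pikhurko \cite{pik}, which holds for all $r$, loses a constant factor.

The \textsl{odd graph} $\OO_k$ has the $k$-subsets of a $(2k+1)$-set as vertices, with disjoint sets adjacent. Its bipartite double cover is the \textsl{bipartite odd graph} $\BB_k$, also known as the middle levels graph. Both are $(k+1)$-regular, so only thresholds $r\le k+1$ are of interest. Collares, Erde, Geisler, and Kang \cite{cegk} studied the majority process on these graphs from a random initial set. On the extremal side, Grippo, Pastine, Torres, Valencia-Pabon, and Vera \cite{hull} conjectured that $m(\OO_k,2)$ grows quadratically. Mohammadian, Rezaie Zareie, and Tayfeh-Rezaie \cite{source} confirmed this by proving
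\[
m(\BB_k,2)=\left\lceil\frac{k^2+2k+3}{2}\right\rceil\quad\text{and}\quad
m(\OO_k,2)=\left\lceil\frac{k^2+3k+2}{4}\right\rceil .
\]

Here we allow the threshold to be arbitrary and to grow with $k$. Put
\[
\Lambda=\Lambda(k,r)=\sum_{j=0}^{r-1}(r-j)\binom{k+1}{j}^2
\quad\text{and}\quad
\gamma(\alpha)=
\begin{cases}
\dfrac{\alpha(1-2\alpha)^2}{2-\alpha}&\text{if }0\le\alpha\le\frac12,\\[3mm]
0&\text{if }\alpha>\frac12.
\end{cases}
\]

\begin{theorem}\label{main}
As $k\to\infty$, uniformly for $2\le r\le k+1$,
\[
\frac{\Lambda}{r}\le m(\BB_k,r)\le\big(1+o(1)\big)\frac{\Lambda}{r}
\quad\text{and}\quad
\frac{\Lambda}{2r}\le m(\OO_k,r)\le\Big(1+\gamma\Big(\frac rk\Big)+o(1)\Big)\frac{\Lambda}{2r}.
\]
\end{theorem}

\begin{corollary}\label{cor}
As $k\to\infty$ with $2\le r\le k+1$,
\[
m(\OO_k,r)\sim\frac12\,m(\BB_k,r)\sim
\begin{cases}
\dfrac1{2r}\dbinom{k+1}{r-1}^2&\text{if }r=o(k),\\[4mm]
\dfrac{4^k}{\pi k}&\text{if }r=k/2+o(\sqrt k),\\[4mm]
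\Big(1-\dfrac{k}{2r}\Big)\dbinom{2k+1}{k}&\text{if }(r-k/2)/\sqrt k\to\infty.
\end{cases}
\]
\end{corollary}

The theorem settles the asymptotics of $m(\BB_k,r)$ at every threshold. For $\OO_k$ it leaves one range open: if $r/k\to\alpha\in(0,1/2)$, we do not determine the leading constant. The two bounds then differ by less than $4.1\%$, since $\gamma$ attains its maximum $0.0405\ldots$ at $(3-\sqrt7)/2$.

The lower bounds come from the polynomial method of Hambardzumyan, Hatami, and Qian \cite{ham}, with the edge-coloring used in \cite{source}. The upper bounds require two ideas. The first removes the constant factor lost in coverings. Coverings of large multiplicity are nearly perfect for all parameters, and we transfer the small needs of many vertices to a few helper vertices, whose needs are then large. The second idea saves the factor of two between $\BB_k$ and $\OO_k$. We order the vertices by a guessing game and then reverse the order along many disjoint paths, much as critical cells are canceled in discrete Morse theory \cite{forman}.

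Section \ref{pre} sets up the notation and proves the covering lemmas. Sections \ref{BOG} and \ref{OG} prove Theorem \ref{main} for $\BB_k$ and for $\OO_k$, in that order.

\section{Preliminaries}\label{pre}

From now on, $n=k+1$, $2\le r\le n$, $[n]=\{1,\ldots,n\}$, and $M=[2n-1]$. We use the Chernoff bounds for binomial and hypergeometric variables \cite{hoeffding}. As $\gamma$ is continuous, passing to subsequences shows that it is enough to prove the upper bounds along sequences of pairs $(k,r)$ such that
\[
k\to\infty,\qquad r/n\to\alpha\in[0,1],\qquad r\text{ is constant or }r\to\infty .
\]
We fix such a sequence.

We view the vertices of $\BB_k$ as the words $x\in\{+,-\}^M$ having $n$ letters of one sign and $n-1$ of the other. A word is \textsl{positive} or \textsl{negative} according to its majority sign. Its neighbors are obtained by flipping one majority letter. Sending a word to the set of positions of its minority letters is a covering map onto $\OO_k$ that identifies $x$ with $-x$.

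Let $\BB_k^+$ be the subgraph induced by the words with $x_1=+$. We use these words to represent the vertices of $\OO_k$. Thus $\OO_k$ is $\BB_k^+$ together with an edge $xx^*$ for each positive $x$, where $x^*$ is the positive word obtained by flipping all letters of $x$ except the first. The preimage of a percolating set under a covering map percolates, so
\begin{equation}\label{lift}
m(\BB_k,r)\le2m(\OO_k,r)\le2m(\BB_k^+,r).
\end{equation}

We need the polynomial method in the following form; see also \cite[Theorem 2.2]{source}.

\begin{theorem}[\cite{ham}]\label{poly}
Let $c:E(G)\to\mathbb R$ be a proper edge-coloring. Let $W$ be the space of functions $\varphi:E(G)\to\mathbb R$ such that, on the edges at each vertex, $\varphi(e)$ is given by a polynomial in $c(e)$ of degree less than $r$. Then $m_e(G,r)\ge\dim W$.
\end{theorem}

\begin{definition}
A \textsl{scheme} on a graph assigns to each vertex a set of its neighbors, called its \textsl{predecessors}, so that some linear order puts every vertex after its predecessors. If $x$ has $d(x)$ predecessors, its \textsl{demand} is $\delta(x)=\max\{r-d(x),0\}$.
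\end{definition}

By induction along the order, a set $A$ percolates if every vertex $x\notin A$ has at least $\delta(x)$ neighbors in $A$ that are not predecessors of $x$.

The simplest scheme depends on a partition $M=X\cup Y$ with $1\in X$. Let $S(x)$ be the set of pluses of $x$ in $Y$, and let $T(x)$ be its set of minuses in $X$. In the $X$-\textsl{scheme}, the predecessors of $x$ are obtained by flipping a majority letter in $S(x)\cup T(x)$. This is a scheme on both $\BB_k$ and $\BB_k^+$. If $X=[n]$, then $|S(x)|=|T(x)|$ for positive $x$ and $|S(x)|=|T(x)|-1$ for negative $x$. In both cases $d(x)=|T(x)|$. Hence, for $X=[n]$, the number of vertices with $j$ predecessors is
\begin{equation}\label{count}
\binom nj^2\ \text{ in }\BB_k\qquad\text{and}\qquad\binom nj\binom{n-1}{j}\ \text{ in }\BB_k^+.
\end{equation}

We shall meet demands by coverings. For $1\le\lambda\le z-a$, let $D_\lambda(z,a)$ be the least size of a family of distinct $(a+1)$-subsets of $[z]$ such that each $a$-subset lies in at least $\lambda$ members. Pikhurko \cite[Theorem 1.1]{pik} proved that, for all $z\ge t\ge2$, there is a family of at most $\frac{6.239}{t}\binom z{t-1}$ subsets of $[z]$ of size $t-1$ such that each $t$-subset contains a member. This is trivially true for $t=1$ as well. Part (ii) of the next lemma adapts his construction to large multiplicities.

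\begin{lemma}\label{cover}
Let $1\le\lambda\le z-a$.
\begin{itemize}[noitemsep,topsep=2pt]
\item[{\rm(i)}] We have $D_\lambda(z,a)\le13\lambda^2\binom za/(a+1)$.
\item[{\rm(ii)}] For each $\eta\in(0,1/8]$, there is a constant $c_\eta$ such that, whenever $\lambda\le\eta(z-a)$,
\[
D_\lambda(z,a)\le\frac{(1+4\eta)\lambda+c_\eta}{a+1}\binom za .
\]
\end{itemize}
\end{lemma}

\begin{proof}
Put $t=z-a$ and take complements. We need a family of $(t-1)$-sets such that each $t$-set contains $\lambda$ members. Note that $\binom za/(a+1)=\binom z{t-1}/t$.

For (i), write $t=t_1+\cdots+t_\lambda$ with all $t_i\ge t/(2\lambda)$, and cut each $t$-set into consecutive pieces of these sizes. Fix $i$. Once all other pieces are given, the $i$th piece ranges over the $t_i$-subsets of an interval. Apply Pikhurko's theorem in that interval and adjoin the given pieces to each set obtained. Over all choices of the other pieces, this yields at most $\frac{6.239}{t_i}\binom z{t-1}$ sets. Every $t$-set contains one of them that omits an element of its $i$th piece. The union over $i$ is the required family.

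For (ii), let $t_0=t-\lceil\eta t\rceil$. Since $\eta t\ge1$, we have $t_0\ge(1-2\eta)t$. Form a random family $\mathcal R$ by taking each $(t_0-1)$-set independently with probability $(1+4\eta)\lambda/t$. Select all $(t-1)$-sets whose $t_0-1$ smallest elements form a member of $\mathcal R$. Call a $t_0$-set \textsl{poor} if it contains fewer than $\lambda$ members of $\mathcal R$. The expected number of members in a $t_0$-set is at least $(1+\eta)\lambda$, so it is poor with probability at most $e^{-\eta^2\lambda/3}$.

A $t$-set contains $\lambda$ selected sets unless its $t_0$ smallest elements form a poor set $P$. For each poor $P$, apply (i) to the $(t-t_0)$-subsets of $\{\max P+1,\ldots,z\}$, if there are any, and select the resulting sets with $P$ adjoined. The sum of $\binom{z-\max P}{t-t_0-1}$ over all $t_0$-sets $P$ is $\binom z{t-1}$. So the expected number of selected sets is at most
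\[
\Big((1+4\eta)\lambda+\frac{13\lambda^2}{\eta}e^{-\eta^2\lambda/3}\Big)\frac1t\binom z{t-1}.
\]
The second summand is bounded in terms of $\eta$ alone.
\end{proof}

When $\alpha<1/2$, most positive demands are bounded, and the term $c_\eta$ is too costly. The next lemma removes it.

\begin{definition}
Let $Z_1,Z_2\subseteq M\setminus\{1\}$ be disjoint. A \textsl{frame} is the set $F$ of all vertices that have prescribed letters outside $Z_1\cup Z_2$, exactly $a_1$ pluses in $Z_1$, and exactly $a_2$ minuses in $Z_2$. It is \textsl{tame} if $r/2\le a_i<r$ and $|Z_i|\ge3r/2$ for $i=1,2$. A neighbor of $x\in F$ is \textsl{upper} if it is obtained by flipping a minus in $Z_1$ or a plus in $Z_2$. A set $A$ of vertices is a $\lambda$-\textsl{supply} for $F$ if all of $F$ becomes active whenever $A$ is active and each vertex of $F$ has $r-\lambda$ active neighbors that are not upper.
\end{definition}

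\begin{lemma}\label{supply}
Let $F$ be a tame frame in $\BB_k$ or $\OO_k$, and let $1\le\lambda\le r/2$.
\begin{itemize}[noitemsep,topsep=2pt]
\item[{\rm(i)}] There is a $\lambda$-supply for $F$ of size at most $26\lambda^2|F|/r$.
\item[{\rm(ii)}] Let $\varepsilon>0$, let $s$ be a positive integer, and let $r$ be sufficiently large in terms of $\varepsilon$ and $s$. If $\lambda\le s$ and $a_1,a_2\ge r-2s$, then there is one of size at most $(1+\varepsilon)\lambda|F|/r$.
\end{itemize}
\end{lemma}

\begin{proof}
Denote a word with the prescribed letters by $(S,T)$, where $S$ is its set of pluses in $Z_1$ and $T$ is its set of minuses in $Z_2$. By symmetry, assume that the words in $F$ are negative. The upper neighbors of $(S,T)\in F$ are then the words $(H,T)$ with $S\subset H$ and $|H|=a_1+1$. Part (i) follows by applying Lemma \ref{cover}(i) in $Z_1$ for each $T$.

For (ii), write $z=|Z_1|$, $a=a_1$, and $q=\lfloor z/a\rfloor$. Choose a small $\eta$, a large integer $K$, and a large integer $L$, in this order and depending only on $\varepsilon$ and $s$. Take disjoint \textsl{blocks} $B_1,\ldots,B_L\subseteq Z_1$, each made of $K$ disjoint \textsl{cells} of size $q$, and identify each cell with $\mathbb Z_q$. For large $r$, the union $Z_0$ of the blocks has at most $z/10$ elements.

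A block is \textsl{full} for a set $S\subseteq Z_1$ if $S$ has exactly one element in each of its cells and these elements sum to zero. It is \textsl{nearly full} if $S$ avoids one of its cells and has exactly one element in each of the others. There is exactly one way to make a nearly full block full by adding an element. Let $\mathcal H_j$ consist of the $j$-subsets of $Z_1$ that have a full block, the first of which is preceded by fewer than $\lambda$ nearly full blocks. Deleting an element of that first full block can be done in $K$ ways, and each $(j-1)$-set arises at most $\lambda$ times. Therefore
\begin{equation}\label{H}
|\mathcal H_j|\le\frac\lambda K\binom z{j-1}.
\end{equation}

Call an $a$-set \textsl{good} if it has $\lambda$ nearly full blocks that precede all its full blocks, and \textsl{bad} otherwise. We claim that the proportion of bad sets is at most $3s/K$. A bad set lies in $\mathcal H_a$ or has fewer than $s$ nearly full blocks. By \eqref{H} and $z\ge3a/2$, the first kind has proportion at most $2s/K$. For the second kind, expose a random $a$-set cell by cell. We have $1/2\le qa/z\le1$ and $a\le2z/3$. So, while at most $a/10$ elements have been found, the next cell contains no element with probability at least $c$, and exactly one element with probability at least $c$, for an absolute constant $c>0$. Thus each block is nearly full with conditional probability at least $c^K$, unless more than $a/10-K$ elements were found earlier. The latter event has probability $o(1)$ as $r\to\infty$, since the expected number of elements in $Z_0$ is at most $KL$. For large $L$ and $r$, the second kind therefore has proportion at most $1/K$, proving the claim.

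We first provide for the bad sets. Badness depends only on $S\cap Z_0$. For each bad intersection of size at most $a/2$ and each $T$, apply Lemma \ref{cover}(i) in $Z_1\setminus Z_0$ and put the resulting upper neighbors into $A$. Also put into $A$ all $(S,T)\in F$ with $|S\cap Z_0|>a/2$. This activates every vertex of $F$ with bad $S$, and uses at most
\begin{equation}\label{cost1}
\frac{3s}{K}\cdot\frac{52s^2}{r}|F|+e^{-\Omega(r)}|F|
\end{equation}
vertices.

Next, call the positive words $(H,T)$ with $H\in\mathcal H_{a+1}$ and $|T|=a_2$ \textsl{helpers}. For each such $H$, apply Lemma \ref{cover}(ii) in $Z_2$ with multiplicity $K+2s$, and put the resulting words $(H,T')$ into $A$. Each helper now has $K+2s$ neighbors in $A\setminus F$. By \eqref{H}, this uses at most
\begin{equation}\label{cost2}
\frac\lambda K\cdot\frac{(1+4\eta)(K+2s)+c_\eta}{r-2s}|F|
\end{equation}
vertices. With our choice of constants, the sum of \eqref{cost1} and \eqref{cost2} is at most $(1+\varepsilon)\lambda|F|/r$.

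It remains to activate $(S,T)$ for good $S$. Let $\phi(S)$ be the sum of $1/i$ over the full blocks $B_i$ of $S$. We use downward induction on $\phi(S)$. Let $B_i$ be one of the first $\lambda$ nearly full blocks of $S$, and let $H$ be obtained by completing it. Then $B_i$ is the first full block of $H$, and $H\in\mathcal H_{a+1}$. Deleting an element $y\in H\setminus B_i$ destroys at most one full block, which comes after $B_i$. Hence
\[
\phi(H\setminus\{y\})\ge\phi(S)+\frac1i-\frac1{i+1}>\phi(S).
\]
So the $a+1-K$ neighbors $(H\setminus\{y\},T)$ of the helper $(H,T)$ become active. As $(a+1-K)+(K+2s)\ge r$, so does the helper. We have found $\lambda$ active upper neighbors of $(S,T)$, as required.
\end{proof}

\section{Bipartite odd graphs}\label{BOG}

This section proves the first assertion of Theorem \ref{main}. The lower bound follows from \eqref{m-me} and the exact value of the edge parameter.

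\begin{theorem}\label{me}
For $2\le r\le k+1$, we have $m_e(\BB_k,r)=\Lambda$.
\end{theorem}

\begin{proof}
Consider the $[n]$-scheme, whose demands sum to $\Lambda$ by \eqref{count}. At each vertex $x$, activate $\delta(x)$ edges that do not lead to predecessors. By induction along the order, all edges become active. So $m_e(\BB_k,r)\le\Lambda$.

For the converse, color an edge $e$ by the position $c$ at which its ends differ. Let $P$ and $Q$ be the sets of their common pluses and common minuses, and put
\[
f_e(t)=\prod_{p\in P\cup\{c\}}(t-p),\qquad g_e(t)=\prod_{p\in Q\cup\{c\}}(t-p).
\]
For each vertex $x$ and each integer $i$ with $0\le i<\delta(x)$, define
\[
\varphi_{x,i}(e)=\prod_{p\in T(x)}f_e(p)\prod_{p\in S(x)}g_e(p)\cdot
\begin{cases}
g_e(0)^i&\text{if $x$ is positive},\\
f_e(0)^i&\text{if $x$ is negative}.
\end{cases}
\]
On the edges at a positive vertex, $f_e$ is fixed and $g_e(t)$ is a fixed polynomial times $t-c$. At a negative vertex, the roles are exchanged. Since $\varphi_{x,i}$ has fewer than $r$ factors of each kind, it belongs to the space $W$ of Theorem \ref{poly}.

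Take a nontrivial linear combination of these $\Lambda$ functions. Among the vertices that occur in it, choose $x$ with $|S(x)|+|T(x)|$ least. A function $\varphi_{y,i}$ vanishes on all edges at $x$ unless $S(y)\subseteq S(x)$ and $T(y)\subseteq T(x)$. So only the terms with $y=x$ contribute on these edges. There, $\varphi_{x,i}$ is a polynomial in $c$ of degree exactly $d(x)+i<n$. The degrees are distinct and $n$ colors occur at $x$, so the combination is nonzero. Thus $\dim W\ge\Lambda$.
\end{proof}

For $\alpha<1/2$, we use a scheme in which almost all of the demand lies in frames that satisfy Lemma \ref{supply}(ii). We describe it in a form that will also serve for $\OO_k$.

Fix integers $s\ge1$ and $2\le\ell\le n$. Append to a vertex $x$ one letter of its minority sign, obtaining a word $\hat x$ with $n$ letters of each sign. A player reads $\hat x$ from left to right and guesses each letter before seeing it. A wrongly guessed letter is a \textsl{miss}. Let $a$ and $b$ be the numbers of pluses and of minuses missed so far. The \textsl{balancing guess} is plus if $a\ge b$, and minus otherwise. The player proceeds in four phases.
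\begin{itemize}[noitemsep,topsep=3pt,leftmargin=5.2em]
\item[Phase 0.] Make $\ell$ balancing guesses.
\item[Phase 1.] Guess minus as long as $a<r-s$, but at most $n-\ell$ times.
\item[Phase 2.] Guess plus as long as $b<r-s$, but at most $n-\ell$ times.
\item[Phase 3.] Make the balancing guess, unless that sign has already been guessed $n$ times. In that case, make a \textsl{forced} guess of the other sign.
\end{itemize}
The last two letters of $\hat x$ always lie in Phase 3. We record a simple fact.
\begin{equation}\label{repeat}
\parbox{0.85\textwidth}{If $b-a\in\{0,1\}$, then this remains true after a balancing guess, and the next balancing guess equals the letter just read.}
\end{equation}
In particular, the misses in Phase 0 are the sign changes of ${+}x_1\cdots x_\ell$.

On any word in $\{+,-\}^{2n}$, each sign is guessed exactly $n$ times. Let $I$ be the set of $i\in[n]$ for which the $i$th minus guess is wrong, and define $J$ in the same way for plus guesses. Replaying the game recovers the word from $(I,J)$, and the word has $n+|I|-|J|$ pluses. Hence $x\mapsto(I,J)$ is a bijection from $V(\BB_k)$ to the pairs of subsets of $[n]$ of equal size. The vertices of $\OO_k$ correspond to the pairs with $1\notin J$.

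The \textsl{basic predecessors} of $x$ are obtained by flipping a missed majority letter. The appended letter has the minority sign, so there are exactly $|I|$ of them.

For $i=1,2$, let $Z_i$ consist of the positions in Phase $i$ other than the last. Permuting the letters within $Z_1$ and within $Z_2$ changes no guess. This partitions the vertices into frames, and from now on we mean these frames. A scheme on $\BB_k$ or $\OO_k$ is \textsl{framed} if the following hold:
\begin{itemize}[noitemsep,topsep=3pt]
\item the frames can be ordered so that the predecessors of every vertex lie in earlier frames;
\item no predecessor is an upper neighbor;
\item the demand is constant on each frame, and $\delta(x)\le\max\{r-|I|,0\}$ for all $x$.
\end{itemize}

Let $l_i$ be the length of Phase $i$, and let $w_i$ be its number of misses. Let $\mu\in\{0,1\}^\ell$ indicate the misses in Phase 0 other than the first. The \textsl{signature} of $x$ is
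\[
\sigma(x)=(w_0,\mu,-l_1,w_1,-l_2,w_2).
\]
It is constant on frames. All tuples and vectors are compared lexicographically.

\begin{lemma}\label{order}
Let $y$ be a basic predecessor of $x$, obtained by flipping position $p$. Then $\sigma(y)\le\sigma(x)$, with equality only if $p$ is the first miss of Phase $0$ or lies in Phase $3$. The basic predecessors form a framed scheme.
\end{lemma}

\begin{proof}
If $p$ lies in Phase 0, then either $w_0$ decreases or the miss at $p$ moves to $p+1$. In the latter case $\mu$ decreases, unless this miss is the first. If it is the first, then $\sigma$ is unchanged, because $w_0$ determines $a$ and $b$ at the end of Phase 0. If $p$ lies in Phase $i\in\{1,2\}$, the earlier phases are unchanged. Phase $i$ then becomes longer, unless $l_i=n-\ell$, in which case $w_i$ decreases. A flip in Phase 3 does not affect $\sigma$.

Order the frames by signature, and then by the indicator vector of the misses in Phases 0 and 3. If $\sigma(y)=\sigma(x)$, the flip changes entry $p$ of this vector from $1$ to $0$ and preserves the earlier entries. So $y$ lies in an earlier frame than $x$. The other two conditions are clear.
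\end{proof}

\begin{lemma}\label{convert}
Suppose that $r\to\infty$ and $\alpha<1/2$. Fix $C\ge1$ and $\varepsilon>0$, and let $\ell=\lceil Cn/r\rceil$. There is a constant $s$ such that the following hold for $G\in\{\BB_k,\OO_k\}$ and all large $k$.
\begin{itemize}[noitemsep,topsep=2pt]
\item[{\rm(i)}] All but at most $\varepsilon\Lambda$ of the vertices with $|I|<r$ end Phase $2$ with $a=b$.
\item[{\rm(ii)}] Every framed scheme on $G$ satisfies $r\,m(G,r)\le\sum_x\delta(x)+\varepsilon\Lambda$.
\end{itemize}
\end{lemma}

\begin{proof}
Only vertices with $|I|<r$ can have positive demand, and we consider only these. Since $\alpha<1/2$, there is a constant $\rho<1$ such that
\begin{equation}\label{decay}
\binom n{r-i}^2\le\rho^{\,i-1}\binom n{r-1}^2\le\rho^{\,i-1}\Lambda\qquad\text{for }1\le i\le r.
\end{equation}
For a random vertex with $|I|=j$, the sets $I$ and $J$ are independent uniform $j$-subsets of $[n]$, except that $J$ avoids $1$ when $G=\OO_k$.

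Call a vertex \textsl{typical} if $|I|\ge r-s/2$ and each of $I,J$ has fewer than $s/2$ elements in $[1,\ell]\cup(n-\ell,n]$. Each of the two sets has on average at most $4C$ elements there. By Markov's inequality and \eqref{decay},
\begin{equation}\label{atypical}
\sum_{x\text{ not typical}}(r-|I|)^2\le\Big(\frac{16C}{s}\sum_{i\ge1}i^2\rho^{\,i-1}+\sum_{i>s/2}i^2\rho^{\,i-1}\Big)\Lambda\le\frac{\varepsilon\Lambda}{100}
\end{equation}
for a suitable constant $s\ge2$. A typical vertex ends Phase 0 with $a,b<s/2$, and both $I$ and $J$ have at least $r-s$ elements in $[n-\ell]$. Hence it ends Phase 2 with $a=b=r-s$, which proves (i). Moreover, its frame has $a_1,a_2\ge r-2s$ and demand at most $s$.

Next suppose that each of $I,J$ has at least $r/2$ elements in $(0.1n,0.9n]$ and at least $s$ elements in $(0.9n,n]$. Then each has fewer than $r-s$ elements up to $0.9n$. As $\ell=o(n)$, all minus guesses with index in $(0.1n,0.9n]$ are made in $Z_1$, and all such plus guesses are made in $Z_2$. So the frame is tame. For $|I|\ge0.9r$, our supposition fails with probability $e^{-\Omega(r)}$. Together with \eqref{decay}, this shows that at most $e^{-\Omega(r)}\Lambda=o(\Lambda/r)$ vertices of positive demand lie in frames that are not tame. Activate all of them initially.

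For each tame frame of demand $\lambda\ge1$, we have $\lambda\le r-a_1\le r/2$. Activate a $\lambda$-supply for it, using Lemma \ref{supply}(ii) with $\varepsilon/3$ if the frame contains a typical vertex, and Lemma \ref{supply}(i) otherwise. The frames now become active one after another. By \eqref{atypical}, the number of initially active vertices is at most
\[
\frac1r\Big(\Big(1+\frac\varepsilon3\Big)\sum_x\delta(x)+\frac{26\varepsilon\Lambda}{100}+o(\Lambda)\Big).
\]
Since $\sum_x\delta(x)\le\Lambda$, part (ii) follows.
\end{proof}

For large thresholds we can work in $\BB_k^+$, which handles both graphs at once.

\begin{lemma}\label{large}
If $\alpha\ge1/2$, then $m(\BB_k^+,r)\le(1+o(1))\Lambda/(2r)$.
\end{lemma}

\begin{proof}
\textbf{Case 1.} $\alpha=1/2$.

Put $N_i=\sum_{j<r-i}\binom nj^2$, so that $\Lambda=\sum_{i\ge0}N_i$. For each fixed $i$, we have $\binom n{r-1-i}\sim\binom n{r-1}$. It follows that $\binom n{r-1}^2=o(N_0)$ and $N_i\sim N_0$. Hence $N_0=o(\Lambda)$.

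Fix $\eta\in(0,1/8]$ and use the $[n]$-scheme. The number of vertices with fewer than $r-\eta n/3$ predecessors is at most $4^ne^{-\Omega(n)}$. This is $o(\Lambda/r)$, since $\Lambda\ge\binom n{r-1}^2=4^ne^{-o(n)}$. Activate them all.

Now let $r-\eta n/3\le j<r$. The negative vertices with $j$ predecessors are the pairs $(S,T)$ with $S\subseteq Y$, $T\subseteq X\setminus\{1\}$, $|S|=j-1$, and $|T|=j$. We meet their demands by applying Lemma \ref{cover}(ii) in $Y$ with $\lambda=r-j$, once for each $T$. For the positive vertices, we apply it in $X\setminus\{1\}$, once for each $S$. Both ground sets have size $n-1$, and $\lambda\le\eta(n-1-j)$. The cost per vertex is at most $((1+4\eta)(r-j)+c_\eta)/j$. Also $j\ge(1-\eta)r$ and $\binom{n-1}j\le(1/2+\eta)\binom nj$. By \eqref{count}, the total cost is at most
\[
\frac{(1+4\eta)(1/2+\eta)\Lambda+c_\eta N_0}{(1-\eta)r}+o\Big(\frac\Lambda r\Big).
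\]
As $\eta$ is arbitrary, the assertion follows.

\noindent\textbf{Case 2.} $\alpha>1/2$.

Let $N=|V(\BB_k^+)|=\frac12\binom{2n}n$. Since $\Lambda\ge\sum_{j=0}^n(r-j)\binom nj^2=(2r-n)N$, it suffices to find a percolating set of size $(1-1/(2\alpha)+o(1))N$. If $\alpha=1$, take all positive vertices. There are $(1/2+o(1))N$ of them, and each negative vertex has $n$ positive neighbors.

If $\alpha<1$, fix $\beta\in(\alpha,1)$ and use an $X$-scheme with $|Y|=\lfloor2\beta n\rfloor$. All but $o(N)$ vertices have $(\beta+o(1))n$ letters of each sign in $Y$. Such a vertex has demand zero if it is positive. If it is negative, it has $(1-\beta+o(1))n$ predecessors and $(\beta+o(1))n$ other neighbors. Activate each positive vertex independently with probability $(2\beta-1)/\beta$. As $(1-\beta)+(2\beta-1)>\alpha$, the expected number of vertices whose demand is not met is $o(N)$. Activate these as well. The resulting percolating set has expected size $(1-1/(2\beta)+o(1))N$. Finally, let $\beta$ decrease to $\alpha$.
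\end{proof}

\begin{theorem}
Uniformly for $2\le r\le k+1$, we have $m(\BB_k,r)\le(1+o(1))\Lambda/r$.
\end{theorem}

\begin{proof}
If $\alpha\ge1/2$, use \eqref{lift} and Lemma \ref{large}. If $\alpha<1/2$ and $r\to\infty$, apply Lemma \ref{convert} with $C=1$ to the basic predecessors, whose demands sum to $\Lambda$.

If $r$ is constant, we follow the hypercube construction described in \cite{linear}. In the $[n]$-scheme, the vertices $(S,T)$ with $|S|=|T|=r-1$ have demand one. Only $O(n^{2r-3})=o(\Lambda)$ other vertices have positive demand, and we activate them. R\"odl's theorem \cite{rodl} gives $D_1(n,r-1)\sim\binom n{r-1}/r$. Activating $(S,T')$ for all $S$ of size $r-1$ and all $T'$ in such a covering of $X$ meets the remaining demands with $(1+o(1))\Lambda/r$ vertices.
\end{proof}

\section{Odd graphs}\label{OG}

We now prove the second assertion of Theorem \ref{main}. The lower bound $m(\OO_k,r)\ge\Lambda/(2r)$ follows from \eqref{m-me}, \eqref{lift}, and Theorem \ref{me}. For the upper bound with $\alpha<1/2$, the basic predecessors are not enough, as their demands on $\OO_k$ sum to $(1-\alpha+o(1))\Lambda$. We reduce this sum by means of the edges $xx^*$.

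Call a vertex of $\OO_k$ \textsl{regular} if $b-a\in\{0,1\}$ at the end of Phase 2. A position $p\le2n-1$ in Phase 3 is a \textsl{turn} if $x_p\ne x_{p-1}$, except that at the first position of Phase 3 we compare $x_p$ with the balancing guess. The signature determines whether $x$ is regular, where Phase 3 begins, and the values of $a$ and $b$ at that moment. For a vertex with $|I|=r-1$, put
\[
u=\min J-1\qquad\text{and}\qquad u'=n-\max I.
\]

\begin{lemma}\label{turns}
Let $x$ be regular.
\begin{itemize}[noitemsep,topsep=2pt]
\item[{\rm(i)}] A majority letter of $x$ in Phase $3$ is missed if and only if its position is a turn.
\item[{\rm(ii)}] If $n\notin I$, then $x$ is positive.
\item[{\rm(iii)}] If $|I|=r-1$ and $u'\ge2$, then the last $u'-1$ letters of $x$ are minuses in Phase $3$, and the first of them is at a turn $p$. Just before $p$ we have $a=b=r-1$, and the turns before $p$ are exactly the misses of Phase $3$.
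\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{repeat}, until the first forced guess we have $b-a\in\{0,1\}$, and the misses of Phase 3 in $x$ are the turns. If minus had been guessed $n$ times while $b=a+1$, then $n-a+b=n+1$ minuses would have been read, which is impossible. So at the first forced guess, $a=b$ and plus has been guessed $n$ times. All $n$ pluses of $\hat x$ have then been read. Hence all remaining guesses are forced and correct, all remaining letters are minuses, and $x$ is positive. This proves (i).

Consider a minus guess whose index exceeds all elements of $I$. At that moment $a=|I|=|J|\ge b$, so the guess is forced or lies in Phase 1. The $n$th minus guess is not in Phase 1, because the first guess of Phase 0 is plus. This proves (ii). If $|I|=r-1$, no such guess lies in Phase 1, since $a\ge r-s$. The forced guesses are then exactly the last $u'$ minus guesses, and they concern the last $u'$ letters of $\hat x$. At the first of them the balancing guess is plus, which gives (iii).
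\end{proof}

Call a vertex \textsl{movable} if it is regular, $|I|=r-1$, and $2\le u<\min\{\ell,u'\}$.

\begin{lemma}\label{reverse}
For all $s\ge1$ and $2\le\ell\le n$, there is a framed scheme on $\OO_k$ with the following properties.
\begin{itemize}[noitemsep,topsep=2pt]
\item[{\rm(i)}] If $x$ is positive, $x_2=-$, and $|I|<r$, then $\delta(x)\le r-|I|-1$.
\item[{\rm(ii)}] Every movable vertex has demand zero.
\item[{\rm(iii)}] If $\delta(x)>0$, then every predecessor of $x$ is basic or equals $x^*$.
\end{itemize}
\end{lemma}

\begin{proof}
Start with the basic predecessors, and add $x^*$ as a predecessor of each positive $x$ with $x_2=-$. The word $x^*$ has one miss fewer than $x$ in Phase 0, so $\sigma(x^*)<\sigma(x)$.

Order the frames as in Lemma \ref{order}, with one change. Among regular frames of equal signature, compare first the indicator vectors $\nu$ of the turns, and then the indicator vectors of the misses in Phase 0. Flipping a letter at a turn decreases $\nu$. Moving the first miss of Phase 0 to the right preserves $\nu$ and decreases the second vector. By Lemmas \ref{order} and \ref{turns}(i), all predecessors lie in earlier frames.

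Let $x$ be movable and put $f=u'-1\ge u$. By Lemma \ref{turns}, $x$ is positive and
\[
x={+}^{u}\;V\;{-}^{f},
\]
where the word $V$ begins with the first miss of Phase 0, and the last $f$ letters begin at a turn $p$. Define a path $x^{0},x^{1},\ldots,x^{2u-2}$ starting at $x^0=x$ by
\begin{align*}
x^{2i}&={+}^{u-i}\,{-}^{i}\;V\;{-}^{f-i}\,{+}^{i}&&\text{for }0\le i\le u-1,\\
x^{2i+1}&={+}^{u-i-1}\,{-}^{i+1}\;V\;{-}^{f-i}\,{+}^{i}&&\text{for }0\le i\le u-2.
\end{align*}
The even terms are positive and the odd terms are negative.

Let the \textsl{group} of $x$ consist of all vertices that have the signature of $x$ and the same turns as $x$ up to and including $p$. It is an interval of frames in our order, and it contains the path. By Lemma \ref{turns}(iii), $p$ is turn number $2r-1-w_0-w_1-w_2$. So any two groups are equal or disjoint. A vertex of the path determines $x$: replace the letters from $p$ on by minuses, and lengthen the initial run of pluses until there are $n$ pluses. Thus the paths of distinct movable vertices are disjoint. The construction also commutes with permutations of $Z_1$ and $Z_2$, so it respects frames.

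For $t\ge1$, the vertex $x^{t-1}$ is a basic predecessor of $x^t$. It is obtained by flipping the first miss if $t$ is odd, and the last turn if $t$ is even. Every other predecessor of a path vertex comes before the whole group. Indeed, the first miss is a minus and the only possible turn after $p$ is a plus. So any other predecessor either has smaller signature, or is obtained by flipping a turn at a position at most $p$.

We next count predecessors. Before position $p$, every path vertex has $r-1$ missed majority letters. For odd $t$, the turn $p$ gives one more. For even $t\ge2$, the last turn gives one more. Finally, $x^{2u-2}$ is positive and begins with ${+}{-}$, so it also has the predecessor $(x^{2u-2})^*$. The numbers of predecessors along the path are therefore
\[
r-1,\ r,\ \ldots,\ r,\ r+1.
\]

Now reverse every path: make $x^{t}$ a predecessor of $x^{t-1}$ in place of the opposite relation. In each group, move the frames of the path vertices to the front, in decreasing order of $t$, and keep the relative order of the other frames. Each path vertex still comes after its predecessors, since those off its path precede the group. The same holds for every other vertex, as frames have only been moved ahead of it. Each path vertex now has exactly $r$ predecessors, and the predecessors of all other vertices are unchanged. The scheme is framed and satisfies (i)--(iii).
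\end{proof}

For example, let $r=2$ and $\ell=n$. The demands then sum to at most
\[
2+n(n-1)-(n-1)-\binom{n-2}2=\binom{k+2}2,
\]
which is exactly the lower bound on $m_e(\OO_k,2)$ proved in \cite{source}.

\begin{theorem}
Uniformly for $2\le r\le k+1$, we have $m(\OO_k,r)\le(1+\gamma(r/k)+o(1))\Lambda/(2r)$.
\end{theorem}

\begin{proof}
For $\alpha\ge1/2$, this follows from \eqref{lift} and Lemma \ref{large}. Otherwise we use the scheme of Lemma \ref{reverse}. Put $h=\binom n{r-1}^2$.

\noindent\textbf{Case 1.} $\alpha<1/2$ and $r\to\infty$.

Fix $\varepsilon\in(0,1)$, and take $\ell$ and $s$ from Lemma \ref{convert} with $C=1/\varepsilon$. Let $\theta=\alpha/(1-\alpha)$. For fixed $i\ge1$, we have $\binom n{r-i}^2=(\theta^{2i-2}+o(1))h$, where $0^0=1$. The number of vertices of $\OO_k$ with $|I|=r-i$ is $1-\alpha+o(1)$ times this quantity. By \eqref{decay}, we may sum these estimates over $i$. We obtain
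\[
h\sim(1-\theta^2)^2\Lambda=\frac{(1-2\alpha)^2}{(1-\alpha)^4}\Lambda
\qquad\text{and}\qquad
\sum_x\max\{r-|I|,0\}\sim(1-\alpha)\Lambda .
\]

We count two disjoint sets of vertices at which a unit of demand is saved. The first consists of the vertices with $|I|<r$, $2\in J$, and $n\notin I$. Its size is
\[
\Big(\alpha(1-\alpha)\cdot\frac{1-\alpha}{1-\theta^2}+o(1)\Big)h=\big(\alpha(1-2\alpha)+o(1)\big)\Lambda .
\]
The condition $2\in J$ means that $x_2=-$. So Lemmas \ref{turns}(ii) and \ref{reverse}(i) save a unit at each regular vertex of this set.

The second set consists of the vertices with $|I|=r-1$ and $2\le u<u'$. A random vertex with $|I|=r-1$ has $n\notin I$ with probability $1-\alpha+o(1)$. Given this event, $u$ and $u'$ are independent, and each is distributed as the minimum of a random $(r-1)$-subset of $[n-1]$. If $\alpha>0$, this distribution tends to the geometric distribution with parameter $\alpha$. If $\alpha=0$, its largest point probability tends to zero. In both cases $\Pr(u=u')\to\alpha/(2-\alpha)$ and $\Pr(1=u<u')\to\alpha(1-\alpha)$. By symmetry,
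\[
\Pr(2\le u<u')\longrightarrow\frac12\Big(1-\frac{\alpha}{2-\alpha}\Big)-\alpha(1-\alpha)=\frac{(1-\alpha)^3}{2-\alpha}.
\]
Hence the second set has size
\[
\Big(\frac{(1-\alpha)^5}{2-\alpha}+o(1)\Big)h=\Big(\frac{(1-\alpha)(1-2\alpha)^2}{2-\alpha}+o(1)\Big)\Lambda .
\]
Its regular vertices with $u<\ell$ are movable.

By Lemma \ref{convert}(i), at most $\varepsilon\Lambda$ vertices of the two sets are not regular. The mean of $u$ is $n/r$, so at most $\varepsilon\Lambda$ vertices with $|I|=r-1$ have $u\ge\ell$. Therefore
\[
\frac1\Lambda\sum_x\delta(x)\le1-\alpha-\alpha(1-2\alpha)-\frac{(1-\alpha)(1-2\alpha)^2}{2-\alpha}+2\varepsilon+o(1)
=\frac{1+\gamma(\alpha)}2+2\varepsilon+o(1).
\]
Lemma \ref{convert}(ii) completes this case, as $\varepsilon$ is arbitrary.

\noindent\textbf{Case 2.} $r$ is constant.

Here $\Lambda\sim h$. Take $\ell=n$ and $s=1$. Phases 1 and 2 are empty, every vertex is regular, and the turns are the sign changes of $x$ in Phase 3. By Lemma \ref{turns}, a vertex with $|I|=r-1$ and $u'\ge2$ is a positive word of the form
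\begin{equation}\label{runs}
{+}^{p_1}\,{-}^{q_1}\cdots{+}^{p_r}\,{-}^{q_r},
\end{equation}
with all exponents positive, $p_1=u$, and $q_r=u'-1$. All but $O(n^{2r-3})=o(\Lambda)$ vertices of positive demand are of this kind and satisfy $p_i\ge2$ for every $i$. Activate the exceptions.

Let $x$ be a remaining vertex of positive demand. Its demand is one and it is not movable, so $q_r<p_1$. For $i\in[r]$, let $y_i$ be obtained by flipping the last letter of its $i$th run of pluses. By Lemma \ref{reverse}(iii), $y_i$ is not a predecessor of $x$. Each $y_i$ lies in the set $\mathcal Y$ of negative words of the form \eqref{runs} with $q_r\le p_1$.

There are $(1+o(1))h$ negative words of the form \eqref{runs}. For a random one, $p_1/n$ and $q_r/n$ are independent and have the same continuous limiting distribution. Hence $|\mathcal Y|\sim h/2$. Split $\mathcal Y$ into $r$ classes according to the checksum $\sum_i ip_i$ modulo $r$, in the manner of \cite{gs}. The checksum of $y_i$ is that of $x$ minus $i$, so each class contains one of $y_1,\ldots,y_r$. Activating the smallest class thus meets all remaining demands, and uses at most $(1+o(1))\Lambda/(2r)$ vertices.
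\end{proof}

This completes the proof of Theorem \ref{main}.

\begin{proof}[Proof of Corollary \ref{cor}]
In all three ranges $\gamma(r/k)\to0$, so we only need to estimate $\Lambda/(2r)$. If $r=o(k)$, then $\Lambda\sim\binom n{r-1}^2$. In general, $\Lambda=\binom{2n}n\,\mathbb E\max\{r-\xi,0\}$, where $\Pr(\xi=j)=\binom nj^2/\binom{2n}n$. This hypergeometric variable is asymptotically normal, with mean $n/2$ and variance $(1+o(1))n/8$. For $r=k/2+o(\sqrt k)$, the expectation is asymptotic to $\sqrt{n/(16\pi)}$, so $\Lambda\sim4^k/\pi$. For $(r-k/2)/\sqrt k\to\infty$, it is asymptotic to $r-k/2$. The three formulas follow.
\end{proof}

\end{document}
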